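\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\Zscr{\mathscr Z}
\newcommand\Deg{\operatorname{Deg}}
\newcommand\hit{\operatorname{hit}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Effective interpolation and sharp hitting]{Effective interpolation and sharp hitting bounds for complete minimal surfaces with finite total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that almost every set of $4r+4$ points in $\R^3$ lies on no complete orientable minimal surface with absolute total curvature at most $4\pi r$, and that this fails for $4r+3$ points. Conversely, every set of $4r-O(r^{1-c})$ points lies on such a surface, where $c>0$ is an absolute constant. So the optimal hitting number is asymptotic to $4r$; the best previous upper bound was cubic. We also interpolate on any finitely punctured compact Riemann surface with linearly bounded total curvature, and we determine within a factor of two how often such a surface can meet a line that it does not contain.

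\medskip\noindent
{\bf Keywords} minimal surface, finite total curvature, interpolation, optimal hitting.

\noindent{\bf MSC (2020)} 53A10, 30F30, 32E30.
\end{abstract}
\maketitle

\section{Introduction}

A complete orientable minimal surface $X\colon M\to\R^3$ with finite total curvature is an algebraic object. The Riemann surface $M$ is the complement of a finite set $E\neq\varnothing$ in a compact one $\Sigma$, the Gauss map $N$ extends conformally to $\Sigma$, and the total curvature is $-4\pi\Deg(N)$; see \cite{Os}. It is natural to ask how much interpolation a given degree can buy.

Alarc\'on, Castro-Infantes, and L\'opez \cite[Theorem 1.1]{ACL} proved that the values of $X$ can be prescribed on any finite subset of any $\Sigma\setminus E$. Their theorem has been extended to $\R^n$ \cite{AL1}, to directed immersions \cite{ALa}, and to nonorientable surfaces \cite{AL2}. These results do not estimate the total curvature. Our first theorem does.

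\begin{theorem}\label{th:int}
Let $\Sigma$ be a compact Riemann surface of genus $g$, and let $E,\Lambda\subset\Sigma$ be disjoint nonempty finite sets. For every integer
\[
r\ge 7g+2\,\#\Lambda+\#E-2,
\]
every map $\Lambda\to\R^3$ extends to a complete conformal minimal immersion $\Sigma\setminus E\to\R^3$ with total curvature $-4\pi r$.
\end{theorem}

Linear growth is unavoidable. The Jorge--Meeks formula gives $r\ge g+\#E-1$, and the next theorem gives $r\ge(\#\Lambda-3)/4$ for generic values.

We turn to the optimal hitting problem posed in \cite{ACL}. Let $\Zscr_r$, $r\ge1$, be the family of complete nonflat orientable immersed minimal surfaces in $\R^3$ with absolute total curvature at most $4\pi r$. A set is \emph{against} $\Zscr_r$ if no member of $\Zscr_r$ contains it. Let $\hit(r)$ be the least cardinality of such a set. The bound $\hit(r)\le12r+3$ was stated in \cite{ACL}. Forstneri\v c found a counterexample to a proposition used in its proof, and the erratum \cite{Err} replaced the bound by
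\[
\hit(r)\le50r^3+12r+3.
\]
We know of no later improvement. Our main result gives the exact threshold for generic sets and the asymptotic value of $\hit(r)$.

\begin{theorem}\label{th:hit}
\begin{enumerate}
\item[\rm(i)] For every $r\ge1$, almost every set of $4r+4$ points in $\R^3$ is against $\Zscr_r$. So is almost every set of $4r+4$ points in a given plane.
\item[\rm(ii)] The $(4r+3)$-tuples of points of $\R^3$ which lie on a member of $\Zscr_r$ contain a nonempty open set.
\item[\rm(iii)] There are absolute constants $c,C>0$ such that every set of $n\ge1$ points in $\R^3$ lies on a complete nonflat orientable minimal surface of genus zero with $\Deg(N)\le n/4+Cn^{1-c}$.
\end{enumerate}
Consequently,
\[
4r-O(r^{1-c})\le\hit(r)\le4r+4.
\]
\end{theorem}

The approach of \cite{ACL,Err} is to count the intersections of a surface with a line $L$ not contained in it. With $r=\Deg(N)$, the bound $6r+\chi(M)$ of \cite{ACL} became $25r^3+6r+\chi(M)$ in \cite{Err}. The true order is quadratic.

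\begin{theorem}\label{th:line}
Let $X\colon M\to\R^3$ be a complete nonflat orientable minimal surface with total curvature $-4\pi r$. If the line $L$ is not contained in $X(M)$, then
\[
\#X^{-1}(L)\le4r^2+4r-2+\chi(M).
\]
For every $r\ge1$ there are such $X$ and $L$ with $M=\C$ and $\#X^{-1}(L)\ge(r+1)(2r+1)$.
\end{theorem}

Thus the linear bound for lines originally stated in \cite{ACL} is false for every $r\ge2$, whereas the linear hitting bound stated there is true. We do not determine the exact value of $\hit(r)$, nor whether $\hit(r)=4r+O(1)$. A factor of two remains in Theorem \ref{th:line}, and we do not claim that the constants in Theorem \ref{th:int} are optimal.

Several of our tools come from earlier work. We use the spinor representation \cite{KS,ACL}, the L\'opez--Ros deformation \cite{LR}, and submersivity of period maps as in \cite{Pi,AF,ACL}. The flat structures of the Weierstrass forms were used as moduli by Weber and Wolf \cite{WW}. The function $G$ in Subsection \ref{ss:dim} is the linearization of Weierstrass' integral-free representation of null curves; see \cite{Hi}. Lemma \ref{le:glue} is an elementary relative of the gluing theorems in \cite{Ya,Lo}. The function $\psi$ in Section \ref{sec:line} is taken from \cite{Err}, and the examples there adapt Wilmshurst's harmonic polynomials \cite{Wi}.

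\subsection*{Organization of the paper}
Section \ref{sec:pre} collects background. Theorems \ref{th:int}, \ref{th:hit}, and \ref{th:line} are proved in Sections \ref{sec:int}, \ref{sec:hit}, and \ref{sec:line}, which are independent of each other.

\section{Preliminaries}\label{sec:pre}

A zero of a $C^1$ map is \emph{regular} if the differential there is onto. Regular zeros persist under $C^1$-small perturbations of the map.

\subsection{Spinorial data}
Set $\Phi(P,Q)=\big(P^2-Q^2,\ i(P^2+Q^2),\ 2PQ\big)$. The following facts are classical \cite{Os,JM,KS}. Let $X$ be a complete nonflat orientable minimal surface of finite total curvature on $M=\Sigma\setminus E$. Write $g$ for the genus, $s=\#E$, and $K$ for the canonical bundle of $\Sigma$. There are integers $I_q\ge1$, $q\in E$, a line bundle $\mathcal L$ with $\mathcal L^2=K\big(\sum(I_q+1)q\big)$, and holomorphic sections $P,Q$ of $\mathcal L$ without common zeros, such that $X=\Re\int\Phi(P,Q)$. That is,
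\begin{equation}\label{eq:W}
X_1+iX_2=\overline{\int P^2}-\int Q^2,\qquad X_3=2\Re\int PQ.
\end{equation}
The function $w=Q/P$ represents the Gauss map. Its degree is $r=\deg\mathcal L$, and
\begin{equation}\label{eq:JM}
\sum_{q\in E}I_q=2r+2-2g-s .
\end{equation}
Conversely, any such pair with $r\ge1$ for which $\Re\Phi(P,Q)$ is exact defines a complete minimal immersion with total curvature $-4\pi r$. We call $r$ the \emph{degree} of the surface. Rotations of $\R^3$ act on $(P,Q)$ through $SU(2)$.

\subsection{Strata of meromorphic forms}\label{ss:strata}
Consider the pairs $(\Sigma,\eta)$ where $\Sigma$ has genus $g$ and $\eta$ is a meromorphic $1$-form with $k\ge1$ zeros and $s\ge1$ poles of prescribed orders. They form a complex orbifold of dimension $2g+k+s-2$. The class of $\eta$ in $H^1(\Sigma\setminus\{\text{poles}\},\{\text{zeros}\};\C)$ gives local coordinates on it. See \cite{Bo,BCGGM}.

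\section{Interpolation: proof of Theorem \ref{th:int}}\label{sec:int}

Put $n=\#\Lambda$ and $M=\Sigma\setminus E$. Fix $q_0\in E$, and set $E'=E\setminus\{q_0\}$ and $M_0=\Sigma\setminus\{q_0\}$. The space $\mathsf H=H^1(M_0,\Lambda;\C)$ has dimension $2g+n-1$. Brackets denote relative cohomology classes.

\begin{lemma}\label{le:RR}
Let $B$ be an effective divisor on $M_0$ and let $m\ge2g+n+2\deg B$. Every class in $\mathsf H$ is represented by a form in $H^0(K+mq_0-B)$.
\end{lemma}
\begin{proof}
The space $H^0(K+mq_0)$ has dimension $g-1+m$. Its forms with zero class are the differentials of the functions in $H^0((m-1)q_0-\Lambda)$, a space of dimension $m-n-g$. Hence every class has a representative $\omega\in H^0(K+mq_0)$. We need $\phi\in H^0((m-1)q_0)$ vanishing on $\Lambda$ such that $\omega-d\phi$ vanishes on $B$. This prescribes $\phi$ on a divisor of degree at most $n+2\deg B$. It can be done because $m-1-n-2\deg B\ge2g-1$.
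\end{proof}

Choose a line bundle $\vartheta$ with $\vartheta^2=K$. Let $k=r-g-s+2\ge6g+2n$ and $V=H^0(\vartheta(kq_0))$, a system without base points. Since $h^0(\vartheta((2g+n)q_0))>\dim\mathsf H$, the homogeneous equations $[P^2]=0$ have a solution $P\ne0$ whose pole at $q_0$ has order $k'\le2g+n$. Its zero divisor $B$ on $M_0$ has degree $g-1+k'$.

For $p\in\Sigma$ let $V(-p)\subset V$ consist of the sections vanishing at $p$. Then $P\cdot V(-p)=H^0(K+(k+k')q_0-B-p)$. Since $k\ge4g+n+k'$, Lemma \ref{le:RR} gives:
\begin{equation}\label{eq:onto}
\text{for every $p\in\Sigma$, the map $t\mapsto[Pt]$ sends $V(-p)$ onto $\mathsf H$.}
\end{equation}
Thus the set $\{[P^2]=0\}\subset V$ is smooth at $P$, and its tangent space $V_P=\{t\in V:[Pt]=0\}$ has no base points. Condition \eqref{eq:onto} is open in $P$. Moving $P$ slightly in this set, we may therefore assume that $P$ has no zeros in $E'$.

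Let $\mathcal L=\vartheta(kq_0+E')$, which has degree $r$, and let $V'=H^0(\mathcal L)$. By Riemann--Roch, the residues of $Pt$ at $E'$ take arbitrary values for $t\in V'$. By \eqref{eq:onto}, $t\mapsto[Pt]$ then maps $V'$ onto $H^1(M,\Lambda;\C)$. Choose $Q\in V'$ such that $\Re[PQ]=0$ and $PQ$ has residue $1$ at each point of $E'$. After adding a generic element of $V_P$ to $Q$, the sections $P,Q$ of $\mathcal L$ have no common zeros.

The prescribed values define classes $a'\in H^1(M,\Lambda;\C)$ and $a''\in H^1(M,\Lambda;\R)$, which $d(X_1+iX_2)$ and $dX_3$ must represent. Consider on $V'\times V'$ the equations
\[
\overline{[P^2]}-\epsilon^2[Q^2]=\epsilon^2a',\qquad 2\Re[PQ]=\epsilon a''.
\]
For $\epsilon=0$ our pair is a solution. It is regular, since the differential is block triangular with surjective diagonal blocks. For small $\epsilon>0$ there is hence a nearby solution $(P_\epsilon,Q_\epsilon)$, still without common zeros. By \eqref{eq:W}, a translate of $\epsilon^{-2}\Re\int\Phi(P_\epsilon,\epsilon Q_\epsilon)$ is the required immersion. \qed

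\section{Optimal hitting: proof of Theorem \ref{th:hit}}\label{sec:hit}

\subsection{The dimension of $\Zscr_r$}\label{ss:dim}
The period equations need not be independent, so counting parameters and equations does not bound the dimension. The next result needs no nondegeneracy hypothesis.

\begin{proposition}\label{pr:dim}
Up to reparametrization, $\Zscr_r$ is covered by countably many real analytic families of surfaces, each with at most $4r+3$ parameters.
\end{proposition}

\begin{proof}
We may fix $g$, $s$ and the $I_q$, and assume that the degree is exactly $r$. After one of countably many rotations, $P$ has $r$ simple zeros, forming a set $\Gamma$ disjoint from $E$. The form $\eta=P^2$ has double zeros on $\Gamma$ and poles of orders $I_q+1$. Up to translation, the surface is determined by $(\Sigma,\eta)$ and $w\in H^0(\Gamma)$, because $\Phi=(1-w^2,i(1+w^2),2w)\eta$.

Cover the orbifold of Subsection \ref{ss:strata} by countably many charts, and stratify them by the value of $h^0=h^0(\Gamma)$. Over each piece the spaces $H^0(\Gamma)$ form a holomorphic vector bundle. Keep the open part where $w$ has a pole at each point of $\Gamma$. Stratify it further into countably many connected complex manifolds $W$ on which
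\begin{itemize}
\item the holomorphic period map $[\Phi]\colon W\to H^1(M,\C^3)$ has constant rank, say $\dim W-e$;
\item for each end $q$, the value $dw(q)$ vanishes everywhere or nowhere.
\end{itemize}
We have
\begin{equation}\label{eq:dimW}
\dim W\le2g+r+s-2+h^0 .
\end{equation}
Locally, $\dim W-e$ of the periods have independent complex differentials, so their real parts have independent real differentials. The real analytic set $\{\Re[\Phi]=0\}\subset W$ therefore has real dimension at most $\dim W+e$. Allowing three parameters for translations, it remains to prove that
\begin{equation}\label{eq:goal}
\dim W+e\le4r .
\end{equation}

Fix a point of $W$ and a tangent vector in the kernel of the differential of the period map. Let $y_j=\int w^j\eta$, $j=0,1,2$, with arbitrary constants of integration. Denote by a dot the derivative along the vector, in a local trivialization of the family which keeps the ends fixed. The $\dot y_j$ are holomorphic off $E$. Since the periods are stationary, they are meromorphic at $q\in E$, with poles of order at most $I_q$. Changing the trivialization adds to $(\dot y_0,\dot y_1,\dot y_2)$ a multiple of $(1,w,w^2)$. Hence
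\[
H=w\dot y_0-\dot y_1,\qquad G=\tfrac12(w^2\dot y_0-2w\dot y_1+\dot y_2)
\]
are well defined meromorphic functions on $\Sigma$. Differentiating $dy_j=w^j\eta$ gives $w^2d\dot y_0-2w\,d\dot y_1+d\dot y_2=0$. Therefore
\begin{equation}\label{eq:G}
dG=H\,dw,\qquad H\in H^0\Big(\Gamma+\sum I_qq\Big),
\end{equation}
and $G$ has at most double poles on $\Gamma$.

The function $G$ depends linearly on the tangent vector and on the derivatives of the three constants of integration. This linear map is injective. Indeed, if $G=0$ then $H=0$, so $\dot y_1=w\dot y_0$ and $\dot y_2=w^2\dot y_0$. Then $\dot y_0$ vanishes on $\Gamma$, so all period coordinates of $\eta$ are stationary. We may thus keep $(\Sigma,\eta)$ fixed. Now $\dot y_0$ is constant, hence zero. It follows that $\dot y_1=\dot y_2=0$ and $\dot w=0$. So the functions $G$ form a space $\mathcal G$ of dimension $e+3$.

\emph{Case 1: $\Gamma$ is special.} The kernel of $G\mapsto H$ consists of constants, so \eqref{eq:G} gives $e+2\le h^0+\sum I_q$. By \eqref{eq:JM}, \eqref{eq:dimW}, and Clifford's inequality $h^0\le r/2+1$,
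\[
\dim W+e\le3r-2+2h^0\le4r .
\]

\emph{Case 2: $\Gamma$ is nonspecial.} Now $h^0=r+1-g$ and $\dim W\le2r+g+s-1$. Let $b_p$ be the ramification order of $w$ at $p$. Put $I_p=0$ for $p\notin E$, and $\nu_p=b_p+1-I_p$. By \eqref{eq:G}, $dG$ has order at least $\nu_p-1$ at each $p\notin\Gamma$. Hence a nonzero $G\in\mathcal G$ has at most $2r+m$ poles, and so at most $2r+m$ zeros, where
\[
m=\sum_p\max(-\nu_p,0)\le\sum_{q\in E}(I_q-1)=2r+2-2g-2s.
\]
Moreover, a zero of $G$ at a point $p$ of $\Delta=\{p:\nu_p\ge2\}$ has order at least $\nu_p$. We can make a nonzero $G$ vanish at any $e+2$ points where the members of $\mathcal G$ are regular.

If $\#\Delta\ge e+2$, take these points in $\Delta$. Then $2(e+2)\le2r+m$, so $e\le2r-1-g-s$, and \eqref{eq:goal} holds.

Otherwise take the points to include $\Delta$. Then $e+2+\sum_\Delta(\nu_p-1)\le2r+m$. Riemann--Hurwitz and \eqref{eq:JM} give $\sum_{p\in\Sigma}(\nu_p-1)=4g-4+s$. With $s_0=\#\{p:\nu_p\le0\}$, this reads
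\[
\sum_\Delta(\nu_p-1)=4g-4+s+m+s_0 .
\]
Hence $e\le2r+2-4g-s-s_0$ and $\dim W+e\le4r+1-3g-s_0$. This proves \eqref{eq:goal} unless $g=s_0=0$. In that case $b_q\ge I_q\ge1$ at the ends, so $dw(q)=0$ throughout $W$. On the sphere this is a nontrivial linear condition on $w\in H^0(\Gamma)$. So \eqref{eq:dimW} improves by one, and \eqref{eq:goal} follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hit}\,{\rm(i)} and {\rm(ii)}]
Let $n=4r+4$. In each family of Proposition \ref{pr:dim}, the surfaces with $n$ marked points form a manifold of dimension at most $4r+3+2n<3n$. Its image in $(\R^3)^n$ has measure zero. A nonflat surface meets a plane in an analytic set of dimension at most one. If the marked points must map into a given plane, we thus get an analytic set of dimension at most $4r+3+n<2n$. This proves (i).

For (ii), take coprime polynomials $P,Q$ of maximal degree $r$. The surfaces $X=x_0+\Re\int\Phi(P,Q)\,dz$ on $\C$ depend on $4r+7$ real parameters, and distinct tangent vectors give distinct fields $\dot X$. Suppose that $\dot X=dX(\xi)$ is tangential. All the maps are conformal, so the vector field $\xi$ is holomorphic. Comparing growth at infinity gives $\xi=O(|z|)$, so $\xi$ is affine. Hence the normal components of the fields $\dot X$ span a space of dimension at least $4r+3$. Choose $4r+3$ points at which their values are arbitrary. Letting these points move too, the evaluation map into $(\R^3)^{4r+3}$ is a submersion there.
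\end{proof}

\subsection{Gluing}
Let $B$ be a monic polynomial and let $d\ge\max(1,\deg B)$. Let $T$ be a pair of coprime polynomials of maximal degree $d$, and put $S=T/B$. If the residues of $\Phi(S)\,dz$ are real, then
\[
X=x_0+\Re\int_{z^*}\Phi(S)\,dz
\]
is a complete surface of degree $d$ on $\C\setminus B^{-1}(0)$. We say that $X$ \emph{passes regularly} through $A=\{a_1,\dots,a_n\}$ if there are points $z_j$ such that $(T,x_0,z_1,\dots,z_n)$ is a regular zero of the map
\begin{equation}\label{eq:reg}
\big(\Im\operatorname{Res}\Phi(S)\,dz,\ X(z_1)-a_1,\dots,X(z_n)-a_n\big).
\end{equation}
Here $B$, $z^*$, the bound $d$ on the degrees, and the homotopy classes of the paths of integration are fixed. The residues are taken at all zeros of $B$.

Let $\rho(A)$ be the least degree of a surface passing regularly through $A$. It is invariant under translations, rotations and dilations. Enneper's surface shows that $\rho=1$ for a single point.

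\begin{lemma}\label{le:glue}
For disjoint finite sets, $\rho(A_1\cup A_2)\le\rho(A_1)+\rho(A_2)+3$.
\end{lemma}
\begin{proof}
Let $S_j=T_j/B_j$ pass regularly through $A_j$ with degree $d_j$. Write $S_j(\zeta)\sim e_j\zeta^{n_j}$ at infinity, where $e_j\ne0$ and $n_j=d_j-\deg B_j$. For $\lambda>0$ put $\epsilon_j=\lambda^{1/(2n_j+1)}$. For a pair $R$ of polynomials of degree at most one, put
\[
S_\lambda=(1-z)^{n_2+1}\epsilon_1^{n_1}S_1\Big(\frac z{\epsilon_1}\Big)
+z^{n_1+1}\epsilon_2^{n_2}S_2\Big(\frac{z-1}{\epsilon_2}\Big)
+z^{n_1+1}(z-1)^{n_2+1}R .
\]
Let $\lambda\to0$. Away from $0$ and $1$, $S_\lambda$ tends to $S_0=z^{n_1}(z-1)^{n_2}U$, where
\[
U=(-1)^{n_2}(1-z)e_1+ze_2+z(z-1)R .
\]
In the coordinate $\zeta$ given by $z=\epsilon_1\zeta$ (for $j=1$) or $z=1+\epsilon_2\zeta$ (for $j=2$), we have $\epsilon_j^{-n_j}S_\lambda\to S_j$ and $\lambda^{-1}\Phi(S_\lambda)\,dz\to\Phi(S_j)\,d\zeta$.

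We claim that $R$ can be chosen as a regular zero of $\Re\int_0^1\Phi(S_0)\,dz$, with $U$ of degree $3$ and nowhere zero. Take a real orthonormal basis of $z^{n_1+1}(z-1)^{n_2+1}\operatorname{span}(1,z)$ in $L^2[0,1]$. The coefficients $v_1,v_2\in\C^2$ of $S_0$ along this basis are affine coordinates for $R$, and
\[
\int_0^1\Phi(S_0)\,dz=\text{const}+\Phi(v_1)+\Phi(v_2).
\]
Every null vector is a value of $\Phi$. So we can make the real part vanish with $\Phi(v_1),\Phi(v_2)$ linearly independent. The complex differential then has image $\Phi(v_1)^\perp+\Phi(v_2)^\perp=\C^3$. In suitable holomorphic coordinates the solution set is thus locally $(i\R)^3\times\C$, which lies in no complex hypersurface. The pairs $R$ for which $U$ has a zero or degree less than $3$ lie in such a hypersurface. This proves the claim.

Take the base points of the two surfaces far out on the positive and the negative real $\zeta$-axis, respectively. Let $z_1^*,z_2^*\in(0,1)$ be the corresponding values of $z$. Put $X^{(j)}=x_j+\lambda^{-1}\Re\int_{z_j^*}\Phi(S_\lambda)\,dz$. Impose the equations \eqref{eq:reg} for $X^{(j)}$ and $A_j$, $j=1,2$, together with
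\[
\lambda(x_1-x_2)+\Re\int_{z_1^*}^{z_2^*}\Phi(S_\lambda)\,dz=0,
\]
which says that $X^{(1)}=X^{(2)}$. The unknowns are $R$, the $T_j$, the $x_j$, and the marked points in the $\zeta$ coordinates. As $\lambda\to0$, this system converges in $C^1$ to the two original systems together with $\Re\int_0^1\Phi(S_0)\,dz=0$. The limit is block triangular and has a regular zero. So there is a regular zero for small $\lambda$.

The numerator of the resulting $S_\lambda$ has degree $d_1+d_2+3$. By the convergence above, it has no zeros in bounded $\zeta$-regions or away from $0$ and $1$. In the two intermediate annuli, $z^{-n_1}S_\lambda$ is close to $e_1$ and $(z-1)^{-n_2}S_\lambda$ is close to $e_2$. So the numerator is a coprime pair. Finally, \eqref{eq:reg} is a submersion on the subfamily just used, hence on the full family.
\end{proof}

\subsection{Four points for each unit of degree}

\begin{lemma}\label{le:block}
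There are integers $J,C_0>0$ with the following property. Let $\ell$ be a large odd integer, $m=\ell-J$, and $\delta=\ell^{-C_0}$. Let $A$ be a set of $8m$ points which is either
\begin{enumerate}
\item[\rm(a)] contained in the $x_1$-axis, or
\item[\rm(b)] the union of $2m$ noncollinear triples whose planes make angles less than $\delta$ with the horizontal plane, and $m$ pairs whose lines make angles less than $\delta$ with the $x_2$-axis.
\end{enumerate}
Then $\rho(A)\le2\ell$.
\end{lemma}

\begin{proof}
We perturb an $\ell$-fold covering of a fixed model of degree two.

\emph{Step 1: the models.} On $\C\setminus\{0\}$ let $P_0=Z+1/Z$ and $Q_0=\tau(Z)/Z$, where $\tau$ is a polynomial of degree at most two with $\tau(\pm i)\ne0$. Set $w_0=Q_0/P_0$ and
\[
f=\int P_0^2\,dZ=\frac{Z^3}3+2Z-\frac1Z+\kappa\quad(\kappa\in\R),\qquad h=\int P_0Q_0\,dZ .
\]
Near a simple zero of $f$, the image of $(\bar f,\Re h)$ is a graph $x_3=u(x_1,x_2)$ over a neighborhood of $0$. We call it a \emph{sheet}.

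In case (a) take $\tau=i$, so that $h=i(Z-1/Z)$. Choose $\kappa$ so that $f$ vanishes at a point $\beta>0$, to be specified in Step 3. The sheet at $\beta$ contains a segment of the $x_1$-axis. So it satisfies the eight conditions
\begin{equation}\label{eq:ca}
\partial_1^ju(0)=0,\qquad0\le j\le7 .
\end{equation}

In case (b), note that $f$ increases from $-\infty$ to $+\infty$ on each real half-line. So $3Zf=Z^4+6Z^2+3\kappa Z-3$ has simple roots $\beta<0<\beta'$ and two nonreal roots $\alpha,\bar\alpha$. Write $a=\Re\alpha$ and $b=|\alpha|^2$. Vieta's formulas give $b=6+\beta^2+\beta\beta'+\beta'^2$ and $\beta\beta'=-3/b$. Hence $b\ge6$ and $|\beta|<|\alpha|$. Take $\tau=(Z-\alpha)(Z-\bar\alpha)$, so that
\[
h=\frac{Z^3}3-aZ^2+(b+1)Z-2a\log Z-\frac bZ .
\]
The function $\Re h$ is single valued. For $\kappa=0$ we have $a=0$ and $-1<\beta<0$, so
\[
\Re h(\alpha)=0<(b-1)(\beta-1/\beta)=\Re h(\beta).
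\]
As $\kappa\to+\infty$, with $t=(3\kappa)^{1/3}$, we have $\alpha\sim te^{\pm i\pi/3}$ and $\beta\sim-t$. Then $\Re h(\alpha)\sim\frac5{12}t^3$ and $\Re h(\beta)\sim-\frac{11}6t^3$. So for some $\kappa$ the function $\Re h$ takes the same value at $\alpha,\bar\alpha,\beta$. Fix this $\kappa$ and subtract that value. Since $dh/df=w_0$ vanishes at $\alpha,\bar\alpha$ and is real at $\beta$, the three sheets satisfy the eight conditions
\begin{equation}\label{eq:cb}
u(0)=0,\ du(0)=0\ \text{ at $\alpha$ and at $\bar\alpha$};\qquad u(0)=\partial_2u(0)=0\ \text{ at $\beta$}.
\end{equation}

In both cases we pull back by $Z=z^\ell$. This gives
\[
(P,Q)=\sqrt\ell\,z^{-(\ell+1)/2}\,T,\qquad T=\big(1+z^{2\ell},\tau(z^\ell)\big).
\]
Fix a value of $\log Z$ at each of the chosen zeros of $f$. Each sheet then has $\ell$ copies, at $z=\omega^j\exp(\ell^{-1}\log Z)$, where $j\in\Z/\ell$ and $\omega=e^{2\pi i/\ell}$.

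\emph{Step 2: variations.} For $0<k<\ell$ put $\mu=k/\ell$. Consider $\dot T=z^k(p(z^\ell),q(z^\ell))$, where $\deg p,\deg q\le1$. Write $Z^\mu=z^k$ and $\theta=Z\,d/dZ$, and set $\varphi_1=2P_0p$ and $\varphi_2=P_0q+Q_0p$. With suitable constants of integration,
\[
\dot f=Z^\mu(\mu+\theta)^{-1}\varphi_1,\qquad\dot h=Z^\mu(\mu+\theta)^{-1}\varphi_2,
\]
where $(\mu+\theta)^{-1}Z^j=Z^j/(\mu+j)$. These functions are single valued in $z$, so no period changes. The variation of a graph function is $\dot u=\Re U_\mu$, where
\[
U_\mu=\dot h-w_0\dot f .
\]
The function $Z^{-\mu}U_\mu$ is linear in $(p,q)$, rational in $(Z,\mu)$, and independent of $\ell$. We use this formula for all noninteger $\mu$.

Put $D=\varphi_2-w_0\varphi_1=P_0q-Q_0p$. As $|\mu|\to\infty$,
\begin{align*}
Z^{-\mu}\theta U_\mu&=D-\mu^{-1}\varphi_1\theta w_0+O(\mu^{-2}),\\
\mu Z^{-\mu}U_\mu&=D-\mu^{-1}(\theta D+\varphi_1\theta w_0)+O(\mu^{-2}).
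\end{align*}
Hence
\begin{equation}\label{eq:lim}
Z^{-\mu}\theta U_\mu\to D,\qquad\mu Z^{-\mu}(\theta U_\mu-\mu U_\mu)\to\theta D .
\end{equation}
The polynomial $ZD=(Z^2+1)q-\tau p$ has degree at most $3$. It is identically zero only if $p=q=0$, since $\tau(\pm i)\neq0$.

Now add a variation with index $k<\ell/2$ and one with index $\ell-k$. Call their functions $U=U_\mu(p,q)$ and $\tilde U=U_{1-\mu}(\tilde p,\tilde q)$. On the $j$-th copies of the sheets, the eight quantities in \eqref{eq:ca} or \eqref{eq:cb} vary by $\Re(\omega^{kj}\xi)$. Here $\xi\in\C^8$ is obtained by applying the same eight functionals to $U+\overline{\tilde U}$. Thus $\xi$ is the image of the coefficients of $p,q$ and the conjugate coefficients of $\tilde p,\tilde q$ under an $8\times8$ matrix $\mathsf M(\mu)$. Its entries do not depend on $\ell$. They extend meromorphically to $\mu\in\C$, with poles only at integers.

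\emph{Step 3: $\det\mathsf M\not\equiv0$.} In case (a), fix a large real $\mu$ with $2\mu\notin\Z$. By \eqref{eq:lim}, the functions $U$ and the functions $\overline{\tilde U}$ each span a space of dimension four on $Z>0$. The former are $Z^\mu$ times rational functions, and the latter are $Z^{-\mu}$ times rational functions. Together they span a space of dimension eight, which does not depend on $\kappa$. Choose $\beta>0$ at which its Wronskian is nonzero. Then $\det\mathsf M(\mu)\ne0$.

In case (b), after invertible row operations independent of $\mu$, the rows of $\mathsf M$ are
\[
U+\overline{\tilde U},\ \ U',\ \ \overline{\tilde U'}\quad\text{at $\alpha$ and at $\bar\alpha$};\qquad
U+\overline{\tilde U},\ \ U'-\overline{\tilde U'}\quad\text{at $\beta$}.
\]
Divide each row belonging to a point $Z$ by $Z^\mu$. The first four columns become rational in $\mu$. The entries of the last four become $|Z|^{-2\mu}$ times rational functions.

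Expand the determinant along the last four columns. Every nonzero term assigns to them both rows $\overline{\tilde U'}$. Since $|\beta|<|\alpha|$, the term which also assigns to them both rows at $\beta$ has a strictly larger exponential factor than all the others as $\mu\to+\infty$. Up to sign and conjugation, its rational coefficient is the product of the determinants of
\[
(p,q)\mapsto\big(U(\alpha),U'(\alpha),U(\bar\alpha),U'(\bar\alpha)\big),\qquad
(\tilde p,\tilde q)\mapsto\big(\tilde U'(\alpha),\tilde U'(\bar\alpha),\tilde U(\beta),\tilde U'(\beta)\big),
\]
with the exponential factors removed. By \eqref{eq:lim}, after row operations these maps tend to
\[
(D(\alpha),\theta D(\alpha),D(\bar\alpha),\theta D(\bar\alpha))\quad\text{and}\quad(D(\alpha),D(\bar\alpha),D(\beta),\theta D(\beta)).
\]
Both limits are injective, because a nonzero cubic does not have four zeros. So the dominant coefficient is not identically zero, and $\det\mathsf M\not\equiv0$.

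\emph{Step 4: a right inverse.} Call a quantity \emph{moderate} if it is bounded by a fixed power of $\ell$. The function $\det\mathsf M$ has finitely many zeros in $[0,1/2]$, each of finite order. Let $\mathcal B\subset\Z/\ell$ consist of $0$ and of $\pm k$ for those $0<k<\ell/2$ with $k/\ell$ within $1/\ell$ of such a zero. Then $\#\mathcal B\le J$ for a constant $J$. For the other $k<\ell/2$, the inverse $\mathsf M(k/\ell)^{-1}$ is moderate.

Retain only the copies $j=1,\dots,m$ of the sheets. Any $\R^8$-valued function of these indices extends to $\Z/\ell$ so that its Fourier coefficients with index in $\mathcal B$ vanish. To see this, use $\#\mathcal B$ consecutive discarded indices and put zero at the others. This gives a Vandermonde system of bounded size in distinct $\ell$-th roots of unity, so its inverse is moderate. The solution is real because $\mathcal B=-\mathcal B$.

By Step 2, the variations of the $8m$ retained quantities can therefore be prescribed, with moderate loss and without changing the periods. The periods $\oint P^2dz$ and $\Re\oint PQ\,dz$ around $0$ are controlled by $\dot T=z^\ell(c_1,ic_2)$, with $c_1\in\C$ and $c_2\in\R$. Indeed, this changes the residue of $P_0^2\,dZ$ by $2c_1$, and for $c_1=0$ it changes that of $P_0Q_0\,dZ$ by $ic_2$. Hence the joint differential of the three real periods and the $8m$ quantities has a moderate right inverse.

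\emph{Step 5: minimal surfaces.} For $T$ near the model, of degree at most $2\ell$, and for $y\in\R^3$ and $\epsilon\in\R$, set
\[
Y=y+\Big(\overline{\int_1P^2dz}-\epsilon^2\int_1Q^2dz,\ \Re\int_1PQ\,dz\Big).
\]
If $\epsilon>0$, then $X=(Y_1,Y_2,2\epsilon Y_3)$ has spinorial data $(P,\epsilon Q)$. We require that the three periods of $Y$ vanish. In case (a) we also impose \eqref{eq:ca} on the retained sheets of $Y$.

In case (b), assign the triples to the retained sheets over $\alpha,\bar\alpha$, and the pairs to those over $\beta$. We require that each of these sheets of $X$ pass through $0$ with tangent plane parallel to the plane or line of its group. In terms of $Y$, this means $u(0)=0$ together with
\[
du(0)=\sigma\quad\text{for a triple},\qquad(\partial_2+\nu\partial_1)u(0)=\sigma\quad\text{for a pair}.
\]
The parameters $\sigma,\nu$ depend on the group, and $|\sigma|,|\nu|=O(\delta/\epsilon)$.

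The model solves this system when $\epsilon$ and all $\sigma,\nu$ are zero, and Step 4 gives a moderate right inverse there. The sheets are parametrized by fixed discs in the $Z$-plane. The paths of integration can be taken of bounded length, in an annulus where $|z|^{\pm\ell}$ is bounded. On these discs $Y$ is a polynomial in $(T,y,\epsilon)$ with moderate coefficients. So the system has moderate first and second derivatives on a ball whose radius is a fixed negative power of $\ell$.

Newton's method now gives a constant $C_1$ such that the system has a regular zero whenever the parameters have size at most $\ell^{-C_1}$. The distance from this zero to the model is at most a moderate multiple of that size. Enlarging $C_1$, the pair $T$ still has degree $2\ell$ and is still coprime: the zeros of its first entry have $z^\ell$ near $\pm i$, where the second entry does not vanish. Take $\epsilon=\ell^{-C_1}$ and $C_0=2C_1+1$.

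\emph{Step 6: from tangency to incidence.} In case (a), divide $A$ into $m$ groups of eight points, one for each sheet. In both cases we now ask that each sheet of $X$ contain its group dilated by a factor $t>0$.

Write these incidence equations by divided differences. For eight collinear points use the orders $0,\dots,7$. For a pair use one value and the difference quotient. For a triple use one value and the slope of the interpolating affine function. As $t\to0$, these equations converge, up to constant factors, to those of Step 5, in $C^1$ with respect to $(T,y)$. For small $t$ they therefore have a regular zero. The sheets are graphs, so the resulting surface passes regularly through $tA$. Hence $\rho(A)=\rho(tA)\le2\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hit}\,{\rm(iii)}]
We claim that, for a constant $C_2$, every set of at least $\ell^{C_2}$ points contains a subset to which Lemma \ref{le:block} applies after a rigid motion. This is clear if $8m$ of the points are collinear. Otherwise we can remove noncollinear triples until fewer than $8m$ points remain. Attach to each triple the orthonormal frame given by the direction of one side and a normal to its plane. The space of frames is covered by $O(\delta^{-3})$ sets of diameter less than $\delta$. For large $C_2$, some $3m$ frames lie in one of these sets. Keep $2m$ of these triples, and keep the chosen side of each of the other $m$. This proves the claim.

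So any set $A$ of $n$ points splits into blocks of $8m$ points with $\rho\le2\ell$, and fewer than $\ell^{C_2}$ single points. By Lemma \ref{le:glue}, $\rho+3$ is subadditive. Hence
\[
\rho(A)\le\frac{2\ell+3}{8(\ell-J)}\,n+4\ell^{C_2}=\frac n4+O\Big(\frac n\ell+\ell^{C_2}\Big).
\]
Taking $\ell$ of order $n^{1/(C_2+1)}$ proves (iii) with $c=1/(C_2+1)$. If a set of $n\le4r+4$ points is against $\Zscr_r$, then $r<n/4+Cn^{1-c}$. This gives the lower bound for $\hit(r)$.
\end{proof}

\section{Intersections with lines: proof of Theorem \ref{th:line}}\label{sec:line}

\subsection{Reduction to a generic line}
Let $L$ be the $x_3$-axis and put $F=X_1+iX_2$. The zeros of $F$ are isolated. Otherwise they would contain an analytic arc. That arc would be a geodesic, and its complete prolongation would cover $L$.

By Sard's theorem there is a unit number $\zeta$ such that $\pm t\zeta$ are regular values of $F$ for arbitrarily small $t>0$. At least two arcs of the zero set of the harmonic function $\Im(F/\zeta)$ issue from each zero of $F$. Along each of them, $F$ takes the value $t\zeta$ or $-t\zeta$ when $t$ is small. So, given any $k$ zeros of $F$, one of the two corresponding vertical lines meets $X$ transversally in at least $k$ points. These intersections persist when the line is moved slightly.

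We may therefore assume that $L$ is vertical and transverse to $X$, and that the branch values of $w$ and its values at the ends avoid $0$, $\infty$, and the unit circle.

\subsection{The upper bound}
The set $\mathcal C=\{|w|=1\}\subset M$ is a union of smooth circles. Write $w=e^{i\theta}$ on it, and set $u=\Re(F\bar w)$ and $\psi=Q^2/dw$. At points of $\mathcal C$, \eqref{eq:W} gives $dF=-2iw\Im(PQ)$. So the normal there is the horizontal vector $\pm w$. Differentiating in $\theta$ along $\mathcal C$, we obtain
\begin{equation}\label{eq:ode}
u'=\Im(F\bar w),\qquad u''+u=-2\Re\psi .
\end{equation}
By transversality $F\ne0$ on $\mathcal C$, so the zeros of $u$ are simple.

Consider the real form $\Im(\bar F\,dF)=|F|^2\,d\arg F$. It has index $1$ at each zero of $F$. It also has index $1$ at each end. Indeed, the limit normal is not horizontal, so the form does not vanish on the tangents of small circles around the end. Its other zeros are the points whose tangent plane contains $L$, that is, the zeros of $u$ on $\mathcal C$. The curvature is negative there, so these are nondegenerate saddles of $\arg F$ and have index $-1$. By the Poincar\'e--Hopf theorem,
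\begin{equation}\label{eq:PH}
\#X^{-1}(L)=\chi(M)+\#\{p\in\mathcal C:u(p)=0\}.
\end{equation}

Take a component of $\mathcal C$ on which $w$ has degree $d$ and $u$ has $k>2d$ zeros. At most $2d-1$ of the arcs between consecutive zeros have $\theta$-length at least $\pi$. On each shorter arc, $\Re\psi$ has the sign of $u$ somewhere. This is Sturm's argument: integrate \eqref{eq:ode} against a translate of $\sin\theta$ which is positive on the closed arc. Hence $\Re\psi$ changes sign at least $k-(4d-2)$ times on this component. That bound is trivial if $k\le2d$. The degrees $d$ add up to $r$. By \eqref{eq:PH}, it remains to show that $\Re\psi$ changes sign at most $4r^2$ times on $\mathcal C$.

The poles of $\psi$ come from the ends and from the ramification of $w$. So
\[
\deg\psi\le(2r+2-2g)+(2r+2g-2)=4r .
\]
Also, $\psi$ has a double zero at each zero and at each pole of $w$. Consider the rational function
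\[
\mathcal R(\omega)=\prod_{w(p)=\omega}\ \prod_{w(p')=1/\bar\omega}\big(\psi(p)+\overline{\psi(p')}\big).
\]
Multiplying $\psi$ by a unit constant close to $1$ does not decrease the number of sign changes. For all but finitely many such constants $\mathcal R\not\equiv0$, so we may assume this.

The function $\mathcal R$ has at most $2r\deg\psi\le8r^2$ poles. Each of its $r^2$ factors vanishes to order at least two at $\omega=0$ and at $\omega=\infty$. So it has at most $4r^2$ zeros on the unit circle, counted with multiplicity. All the factors are holomorphic there, and each zero $p\in\mathcal C$ of $\Re\psi$ annihilates the factor with $p'=p$. This proves the upper bound.

\subsection{Examples}
The set $\{\Im z^{2r+1}=0\}$ consists of $2r+1$ lines $\R e^{i\theta_k}$. Choose $\zeta$ on none of them, and put $h=e^{i\gamma}z^{r+1}(z-\zeta)^r$. The polynomials $P=z^r$ and $Q=\epsilon h'/z^r$ are coprime and have degree $r$. They define a surface on $\C$ with
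\[
X_2=-\frac{\Im z^{2r+1}}{2r+1}+O(\epsilon^2),\qquad\frac{X_3}{2\epsilon}=\Re h-\lambda,
\]
where $\lambda\in\R$ is a constant of integration.

On the $k$-th line, $\Re h(te^{i\theta_k})=t^{r+1}R_k(t)$ for a real polynomial $R_k$. The argument of $(te^{i\theta_k}-\zeta)^r$ is strictly monotone in $t$, with total variation $r\pi$. So for generic $\gamma$ each $R_k$ has $r$ simple nonzero real roots.

For small $\lambda\ne0$, the equation $t^{r+1}R_k(t)=\lambda$ has $r$ simple roots near these. If $r$ is even, it has one more near $0$. If $r$ is odd, it has two more whenever $\lambda R_k(0)>0$. For a suitable sign of $\lambda$, this happens for at least $r+1$ values of $k$.

In both cases the map $(\Im z^{2r+1},\Re h-\lambda)$ has at least $(r+1)(2r+1)$ regular zeros. For small $\epsilon>0$, they give as many transverse intersections of $X$ with the $x_1$-axis. These persist for all nearby parallel lines, almost none of which lies in $X(\C)$. This completes the proof. \qed

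\end{document}
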